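# A one-page proof of the duality of metric entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Artstein, Milman and Szarek proved that the metric entropy of a symmetric convex body $K$ with respect to the Euclidean ball $D$ is equivalent, with universal constants, to that of $D$ with respect to the polar body $K^\circ$. We give a complete, elementary one-page proof. Both directions of the theorem follow from the single inequality $N(K,D)\,N(D,K^\circ)\le N(20K,K^\circ)$. The constants are explicit, and the exponent $2+\varepsilon$ of the original proof improves to $1+\varepsilon$. No exponent below $1$ is possible.

## 1. Introduction

Let $N(A,B)$ be the least number of translates of $B$ needed to cover $A$. Let $D$ be the Euclidean unit ball of $\mathbb R^n$. For a convex body $K=-K$, let
$$K^\circ=\{y:\langle x,y\rangle\le 1\text{ for all }x\in K\}$$
be its polar. We prove the following.

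**Theorem.** *For all integers $n,m\ge1$ and every symmetric convex body $K\subset\mathbb R^n$,*
$$
N(D,\,400^{m}K^\circ)^{\frac{m}{m+1}}\;\le\;N(K,D)\;\le\;N(D,\,400^{-m}K^\circ)^{\frac{m+1}{m}}. \tag{1}
$$

The main theorem of Artstein, Milman and Szarek [1, Theorem 1] states that
$$
N(D,\alpha^{-1}K^\circ)^{1/\beta}\le N(K,D)\le N(D,\alpha K^\circ)^{\beta}
$$
for some universal constants $\alpha$ and $\beta$. The case $m=1$ of (1) is this statement with $\alpha=1/400$ and $\beta=2$. Taking $m\ge1/\varepsilon$ gives $\beta\le1+\varepsilon$.

### Previous results

The theorem of [1] settles the Hilbert space case of Pietsch's 1972 duality conjecture for entropy numbers [9]. A recent preprint [8] gives counterexamples to the general conjecture, already when $D$ is replaced by a cube.

Before [1], König and Milman [5] had proved duality up to a factor $C^n$. Tomczak-Jaegermann [10] had proved it, in the Hilbert space case, for norms of the whole sequence of entropy numbers. Her result was extended to other spaces in [4].

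The proofs of the full theorem known to us have two stages.

1. **Duality with a loss depending on the diameter of $K$.** In [1] this rests on earlier work bounding covering numbers through the mean width of $K\cap D$, and on a mean width estimate for convex hulls. Artstein, Milman, Szarek and Tomczak-Jaegermann [2] gave a more conceptual route through convexified packing and Maurey's lemma. One can also start from [4], as in E. Milman's note [7]. The latter two routes extend to $K$-convex spaces, which we do not treat.

2. **Removal of the diameter.** All these routes use the reduction of [1, §§3–4]. One bounds the covering number by a long product involving the truncated bodies $K\cap R_jD$, and dualizes each factor. One then splits the product into subproducts with well separated scales and collapses each by a supermultiplicativity lemma. The two directions of the theorem need separate versions of these steps.

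The best exponent we know of in the literature is $\beta=2+\varepsilon$ [1, §5]. It is pointed out in [1, §2] that $\beta=1+\varepsilon$ would follow from a conjectural mean width estimate, the "Geometric Lemma".

### What is new

Our proof has neither stage. It uses no bounded-diameter case, truncation, probability or volume estimate, and it treats both directions at once. It also gives $\beta=1+\varepsilon$ unconditionally.

The new ingredient is that the trivial inequality
$$N(K,K^\circ)\le N(K,D)\,N(D,K^\circ)$$
can be reversed at the cost of a constant dilation. Combining the trivial inequality with its reverse gives a relation that is symmetric in the two entropy functions. Summing that relation proves (1).

Two ideas are borrowed. Tomczak-Jaegermann [10] compared the two entropies by passing through $N(K,tK^\circ)$ and using $|x|^2\le\|x\|_K\|x\|_{K^\circ}$; see also [6, §3.3]. The inclusion (3) below is a standard dual form of that inequality. The device of adding two separated sets appears in [1, Lemma 10], where both sets come from the same side of the duality. Here we add one set from each side.

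## 2. The proof

Write $|\cdot|$ for the Euclidean norm, and $\|y\|=\sup_{x\in K}\langle x,y\rangle$ for the norm with unit ball $K^\circ$. We use three rules that are immediate from the definition of $N$:
$$
N(tA,tB)=N(A,B)\quad(t>0),\qquad N(A+C,B+C)\le N(A,B),
$$
$$
N(A,C)\le N(A,B)\,N(B,C).
$$

**Lemma.** *For every symmetric convex body $K\subset\mathbb R^n$,*
$$
N(K,D)\,N(D,K^\circ)\le N(20K,K^\circ). \tag{2}
$$

*Proof.* First we check that
$$
D\subset K+\tfrac14K^\circ. \tag{3}
$$
Let $y\in D$, and let $p$ be the point of $K$ nearest to $y$ in the Euclidean norm. Then $\langle x-p,y-p\rangle\le0$ for all $x\in K$. Hence $\|y-p\|\le\langle p,y-p\rangle\le|p|-|p|^2\le\frac14$, which proves (3).

Choose a maximal set $X\subset K$ whose distinct points satisfy $|x-x'|>1$. Choose a maximal set $Y\subset D$ whose distinct points satisfy $\|y-y'\|>1$. By maximality, $K\subset X+D$ and $D\subset Y+K^\circ$.

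We claim that distinct pairs $(x,y),(x',y')\in X\times Y$ satisfy
$$
\|(4x+y)-(4x'+y')\|>1 .
$$
This is clear if $x=x'$. Otherwise $d=|x-x'|>1$. Since $\frac{x-x'}2\in K$ and $|y-y'|\le2$,
$$
\|4(x-x')+(y-y')\|\ \ge\ \Big\langle \frac{x-x'}{2},\ 4(x-x')+(y-y')\Big\rangle\ \ge\ 2d^2-d\ >\ 1 .
$$

So the $\#X\cdot\#Y$ points $4x+y$ are distinct, and no translate of $\frac12K^\circ$ contains two of them. By (3) they all lie in $5K+\frac14K^\circ$. Therefore
$$
N(K,D)\,N(D,K^\circ)\le\#X\cdot\#Y\le N\big(5K+\tfrac14K^\circ,\ \tfrac12K^\circ\big)\le N\big(5K,\tfrac14K^\circ\big)=N(20K,K^\circ).\qquad\square
$$

*Proof of the Theorem.* For $j\in\mathbb Z$ put
$$
a_j=\log N(K,20^jD),\qquad b_j=\log N(D,20^jK^\circ).
$$
Both sequences are nonincreasing. Both vanish for large $j$, since $K\subset20^jD$ implies $D\subset20^jK^\circ$.

Apply the Lemma to the body $20^{-j}K$, whose polar is $20^jK^\circ$. For integers $k,l$ with $k+l=2j-1$ we get
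$$
N(K,20^jD)\,N(D,20^jK^\circ)\le N(K,20^{2j-1}K^\circ)\le N(K,20^kD)\,N(D,20^lK^\circ).
$$
That is,
$$
a_j+b_j\le a_k+b_l\qquad\text{whenever }k+l=2j-1. \tag{4}
$$
Taking $k=j+m$ and $l=j-m-1$ gives
$$
a_j-a_{j+m}\le b_{j-m-1}-b_j .
$$
Fix $i\in\mathbb Z$ and sum over all $j>i-m$. Both sides telescope, leaving
$$
a_{i-m+1}+\dots+a_i\ \le\ b_{i-2m}+\dots+b_{i-m}.
$$
There are $m$ terms on the left and $m+1$ on the right, so by monotonicity
$$
m\,a_i\le(m+1)\,b_{i-2m}. \tag{5}
$$
The case $i=0$ is the right-hand inequality of (1).

Condition (4) is symmetric in the sequences $a$ and $b$, so (5) also holds with $a$ and $b$ interchanged. For $i=2m$ this reads $m\,b_{2m}\le(m+1)\,a_0$, which is the left-hand inequality of (1). $\square$

## 3. Complements

The proof of the Theorem is complete. This section records how sharp the exponent is and gives the operator form.

### The exponent

For $K=[-R,R]\subset\mathbb R$ we have $N(K,D)=\lceil R\rceil$ and $N(D,\alpha K^\circ)=\lceil R/\alpha\rceil$. Letting $R\to\infty$ shows that no $\beta<1$ is admissible, whatever $\alpha$ is. By (1), the infimum of the admissible exponents is therefore exactly $1$.

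We do not decide whether this infimum is attained. A proof with $\beta=1$ would contain the Bourgain–Milman inequality [3]. Indeed, suppose that $N(D,CK^\circ)\le N(K,D)$ for all $K$. Dilate $K$ so that $K\supset D$, which leaves $\operatorname{vol}K\cdot\operatorname{vol}K^\circ$ unchanged. Then
$$
\frac{\operatorname{vol}D}{\operatorname{vol}(CK^\circ)}\le N(D,CK^\circ)\le N(K,D)\le\frac{\operatorname{vol}(K+\frac12D)}{\operatorname{vol}(\frac12D)}\le3^n\,\frac{\operatorname{vol}K}{\operatorname{vol}D},
$$
so $\operatorname{vol}K\cdot\operatorname{vol}K^\circ\ge(3C)^{-n}(\operatorname{vol}D)^2$.

### Entropy numbers of operators

For a bounded operator $u:E\to F$ between real Banach spaces with closed unit balls $B_E$ and $B_F$, let
$$e_k(u)=\inf\{t>0:N(uB_E,tB_F)\le2^{k-1}\}.$$

**Corollary.** *Suppose that $E$ or $F$ is a Hilbert space. For all integers $k,m\ge1$, with $k'=\lceil(1+\frac1m)k\rceil$,*
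$$
e_{k'}(u^*)\le2\cdot400^m\,e_k(u)\qquad\text{and}\qquad e_{k'}(u)\le2\cdot400^m\,e_k(u^*).
$$

*Proof.* Section 2 applies to any nonempty closed bounded symmetric convex subset $K$ of a Hilbert space $H$ with unit ball $D$. Now $\|\cdot\|$ is a seminorm, and covering numbers may be infinite. Infinite values affect only the derivation of (5). If $b_{i-2m}=\infty$, then (5) is trivial. Otherwise (4) and downward induction on $j$ show that $a_j<\infty$ for all $j>i-m$, so every term in the summation is finite. The same holds with $a$ and $b$ interchanged.

Identify $H$ with its dual. One of the operators $u,u^*$ has the form $v:V\to H$, and the other has the form $w:H\to W$. Let $K$ be the closure of $vB_V$. Then $\|y\|=\|wy\|_W$ for all $y\in H$, and
$$
N(K,tD)=N(vB_V,tD),\qquad N(wD,tB_W)\le N(D,tK^\circ)\le N(wD,\tfrac t2B_W).
$$
The last inequality follows by moving the centres of a cover into $wD$, which at most doubles the radius. Now apply (1) to the dilates of $K$, and use $(1+\frac1m)(k-1)\le k'-1$. $\square$

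## References

1. S. Artstein, V. Milman and S. J. Szarek, *Duality of metric entropy*, Ann. of Math. (2) **159** (2004), 1313–1328. arXiv:math/0407236.
2. S. Artstein, V. Milman, S. J. Szarek and N. Tomczak-Jaegermann, *On convexified packing and entropy duality*, Geom. Funct. Anal. **14** (2004), 1134–1141. arXiv:math/0407238.
3. J. Bourgain and V. D. Milman, *New volume ratio properties for convex symmetric bodies in $\mathbb R^n$*, Invent. Math. **88** (1987), 319–340.
4. J. Bourgain, A. Pajor, S. J. Szarek and N. Tomczak-Jaegermann, *On the duality problem for entropy numbers of operators*, in Geometric Aspects of Functional Analysis (1987–88), Lecture Notes in Math. 1376, Springer, 1989, 50–63.
5. H. König and V. D. Milman, *On the covering numbers of convex bodies*, in Geometrical Aspects of Functional Analysis (1985–86), Lecture Notes in Math. 1267, Springer, 1987, 82–95.
6. M. Ledoux and M. Talagrand, *Probability in Banach Spaces*, Springer, 1991.
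7. E. Milman, *A remark on two duality relations*, Integral Equations Operator Theory **57** (2007), 217–228. arXiv:math/0603461.
8. OpenAI, *Counterexamples to the duality conjecture for metric entropy*, preprint, September 2026, github.com/openai/math.
9. A. Pietsch, *Theorie der Operatorenideale*, Friedrich-Schiller-Universität Jena, 1972.
10. N. Tomczak-Jaegermann, *Dualité des nombres d'entropie pour des opérateurs à valeurs dans un espace de Hilbert*, C. R. Acad. Sci. Paris Sér. I Math. **305** (1987), 299–301.
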